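\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title{Steklov eigenvalues on surfaces and Riemann's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Girouard--Polterovich upper bounds for
Steklov eigenvalues of a compact orientable surface and for their
pairwise products, in the stronger form due to Karpukhin. A disk is
glued to each boundary circle by arclength. The test functions are the
real and imaginary parts of one meromorphic function with poles at the
centres of these disks.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Steklov spectrum}
Throughout this note, $\Sigma$ is a smooth compact connected orientable
Riemannian surface with nonempty boundary. A number $\sigma$ is a
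Steklov eigenvalue of $\Sigma$ if some harmonic function $\phi\neq0$
satisfies $\partial_n\phi=\sigma\phi$ on $\partial\Sigma$, where $n$ is
the outward unit normal. We list the eigenvalues with multiplicity,
\[
0=\sigma_0<\sigma_1\le\sigma_2\le\cdots,
\]
and fix corresponding real eigenfunctions $\phi_0,\phi_1,\dots$ that are
orthonormal in $L^2(\partial\Sigma)$. In particular, $\phi_0$ is
constant. The symbols $\|\cdot\|$ and $\perp$ refer to
$L^2(\partial\Sigma)$. All we need to know about the spectrum is the
variational principle: for real $f\in C^1(\Sigma)$,
\begin{equation}\label{var}
\sigma_k\|f\|^2\le E(f):=\int_\Sigma|\nabla f|^2
\qquad\text{if } f\perp\phi_0,\dots,\phi_{k-1}.
\end{equation}

\subsection{Main results}
Suppose that $\Sigma$ has genus $\gamma$ and that its boundary consists
of $l$ circles of total length $L$. Our purpose is to give a simpler
proof of the following two theorems of Girouard and
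Polterovich~\cite{GP12}.

\begin{theorem}\label{thm:single}
For every $k\ge1$ one has $\sigma_kL\le2\pi(\gamma+l)k$.
\end{theorem}

For $k=1$ this is due to Fraser and Schoen~\cite{FS}, and goes back to
Weinstock~\cite{W} for simply connected planar domains.
Theorem~\ref{thm:single} is the diagonal case of a bound on products.

\begin{theorem}\label{thm:product}
For all integers $p,q\ge1$,
\[
\sigma_p\sigma_qL^2\le
\begin{cases}
\pi^2(\gamma+l)^2(p+q)^2&\text{for even } p+q,\\
\pi^2(\gamma+l)^2(p+q-1)^2&\text{for odd } p+q.
\end{cases}
\]
\end{theorem}

What we actually prove is Karpukhin's improvement \cite[Theorem~1.4]{K}:
\begin{equation}\label{strong}
\sqrt{\sigma_p\sigma_q}\,L\le2\pi(m+\gamma+l-1),
\qquad m=\Big\lfloor\frac{p+q}{2}\Big\rfloor .
\end{equation}
It implies Theorem~\ref{thm:product}, because
\[
m(\gamma+l)-(m+\gamma+l-1)=(m-1)(\gamma+l-1)\ge0,
\]
and $2m$ is $p+q$ or $p+q-1$ according to parity.

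\subsection{Discussion}
For simply connected planar domains, Theorem~\ref{thm:product} is the
inequality of Hersch, Payne and Schiffer~\cite{HPS}, and
Theorem~\ref{thm:single} is sharp for every $k$~\cite{GP10}. See
\cite{CGGS} for a survey of related estimates.

We know of two earlier proofs in the general case. Both follow
\cite{HPS}: they take an eigenfunction expansion on one or more circles,
extend it harmonically, and construct a conjugate function. Girouard and
Polterovich do this on the disk, after representing $\Sigma$ as a
branched cover of degree at most $\gamma+l$ by the Ahlfors--Gabard
theorem~\cite{A,Ga}. The second proof is the closest to ours. Yang and
Yu~\cite{YYu} work on $\Sigma$ itself. They impose one linear condition
for each period of the conjugate, and use the Hodge decomposition to
bound $\sigma_p\sigma_q$ by an eigenvalue of the Laplacian on
$\partial\Sigma$. Karpukhin~\cite{K} then obtains \eqref{strong} by
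maximizing this eigenvalue over the lengths of the boundary circles.

The proof below needs no covering map, no harmonic extension, no
construction of conjugates and no extremal problem. If the boundary is
capped with disks glued \emph{by arclength}, then the order of a pole at
the centre of a cap bounds from above the Fourier frequencies on its rim.
This one-sided bound already controls the energy
(Lemma~\ref{lem:area}). The test functions can therefore be taken
ready-made from Riemann's inequality, the easy half of the Riemann--Roch
theorem. That inequality takes the place of the period count in
\cite{YYu} and accounts for the term $\gamma$ in \eqref{strong}. The term
$l-1$ comes from rounding the orders of the poles to integers. The
rounding step is independent of the rest, and would also shorten the
argument in~\cite{K}.

Several ingredients are borrowed. Testing $\sigma_p$ and $\sigma_q$ on a
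pair of conjugate functions and multiplying the results is the idea
of~\cite{HPS}. Meromorphic functions were used to bound eigenvalues by
Yang and Yau~\cite{YYau}. Colbois, El Soufi and Girouard
\cite[Section~5]{CEG} capped the boundary with disks in the Steklov
problem, in order to map the surface conformally to the sphere. The
computation in Lemma~\ref{lem:area} is a variant of the one behind
Gronwall's area theorem~\cite{Gr}. What appears to be new is the use of
isometric caps with poles prescribed at their centres, and the resulting
energy estimate.

\section{Proof of Theorem~\ref{thm:product}}

We use two classical facts.
\begin{itemize}
\item \emph{Isothermal coordinates} (Korn, Lichtenstein; see \cite{C}).
A surface whose metric has Lipschitz coefficients admits $C^1$
isothermal coordinates near each point.
\item \emph{Riemann's inequality} (see \cite[Section~III.4]{FK}). Let
$P_1,\dots,P_l$ be distinct points of a closed connected Riemann surface
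of genus $\gamma$, and let $n_1,\dots,n_l\ge0$ be integers. The
meromorphic functions that have a pole of order at most $n_j$ at each
$P_j$, and no other poles, form a complex vector space of dimension at
least $n_1+\dots+n_l+1-\gamma$.
\end{itemize}

\subsection{Reduction to the boundary circles}
Orient $\Sigma$. Let $C_1,\dots,C_l$ be the boundary circles, let $L_j$
be their lengths, and parametrize each by arclength $s$ in the positive
direction. Attach to $C_j$ a Euclidean disk of circumference $L_j$,
with complex coordinate $z_j$ scaled so that $|z_j|\le1$, by the isometry
\[
z_j=e^{-2\pi is/L_j}.
\]
The minus sign makes the orientations agree, so we obtain a closed
oriented surface $X\supset\Sigma$ of genus $\gamma$.

Near $C_j$, take $s$ and the signed distance $r$ to $C_j$ as
coordinates. The metric is $dr^2+h(r,s)^2ds^2$, where $h$ is smooth up to
$r=0$ from each side and $h(0,s)=1$. Hence it is Lipschitz, and the
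oriented isothermal charts make $X$ a Riemann surface. Each $z_j$ is a
holomorphic coordinate inside its disk, and meromorphic functions on $X$
are $C^1$ away from their poles.

For $t>0$ put $n_j=\lfloor tL_j/2\pi\rfloor$. Let $V_t$ be the space of
meromorphic functions on $X$ that have a pole of order at most $n_j$ at
each centre $z_j=0$, and no other poles.

\begin{lemma}\label{lem:area}
If $F=u+iv\in V_t$, with $u$ and $v$ real, then
\[
E(u)=E(v)\le t\,\|u\|\,\|v\|.
\]
\end{lemma}

\begin{proof}
Since $F$ is holomorphic on $\Sigma$, the Cauchy--Riemann equations and
Stokes' formula give
\[
E(u)=E(v)=\int_\Sigma du\wedge dv=\sum_{j=1}^l\int_{C_j}u\,dv .
\]
Fix $j$ and put $\xi_k=2\pi k/L_j$. Let $u_k,v_k$ be the Fourier
coefficients of $u,v$ in the orthonormal basis
$L_j^{-1/2}e^{i\xi_ks}$, $k\in\mathbb Z$, of $L^2(C_j)$. As $u$ and $v$
are real, Parseval's identity reads
\[
\int_{C_j}u\,dv=2\sum_{k\ge1}\xi_k\operatorname{Re}(i\,\overline{u_k}\,v_k).
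\]
On $C_j$ we have $e^{i\xi_ks}=z_j^{-k}$. The function $z_j^{n_j}F$ is
holomorphic in the disk and continuous up to its rim, so $u_k+iv_k=0$
for $k>n_j$. For these $k$,
\[
i\,\overline{u_k}\,v_k=-|u_k|^2\le0 .
\]
For the remaining $k$ we have $\xi_k\le t$. Therefore
\[
\int_{C_j}u\,dv\le2t\sum_{k\ge1}|u_k||v_k|
\le t\,\|u\|_{L^2(C_j)}\|v\|_{L^2(C_j)} .
\]
Now sum over $j$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Choice of test functions}
Let $m=\lfloor(p+q)/2\rfloor$ and take
\[
t=\frac{2\pi}{L}(m+\gamma+l-1).
\]
Adding the inequalities $n_j>tL_j/2\pi-1$ gives
$\sum n_j>m+\gamma-1$, that is, $\sum n_j\ge m+\gamma$. By Riemann's
inequality, the \emph{real} dimension of $V_t$ is at least $2(m+1)>p+q$.
Hence some nonzero $F=u+iv\in V_t$ satisfies the $p+q$ real linear
conditions
\[
u\perp\phi_0,\dots,\phi_{p-1},\qquad v\perp\phi_0,\dots,\phi_{q-1}.
\]
This $F$ has mean zero on $\partial\Sigma$, so it is not constant. By the
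identity theorem $E(u)>0$, and so $\|u\|\|v\|>0$ by
Lemma~\ref{lem:area}. Finally, \eqref{var} and the lemma yield
\[
\sigma_p\sigma_q\,\|u\|^2\|v\|^2\le E(u)E(v)\le t^2\|u\|^2\|v\|^2 .
\]
Thus $\sigma_p\sigma_q\le t^2$. This is \eqref{strong}, and
Theorems~\ref{thm:product} and~\ref{thm:single} follow. \qed

\begin{thebibliography}{99}

\bibitem{A} L. V. Ahlfors, \emph{Open Riemann surfaces and extremal
problems on compact subregions}, Comment. Math. Helv. \textbf{24}
(1950), 100--134.

\bibitem{C} S.-S. Chern, \emph{An elementary proof of the existence of
isothermal parameters on a surface}, Proc. Amer. Math. Soc. \textbf{6}
(1955), 771--782.

\bibitem{CEG} B. Colbois, A. El Soufi and A. Girouard,
\emph{Isoperimetric control of the Steklov spectrum}, J. Funct. Anal.
\textbf{261} (2011), 1384--1399.

\bibitem{CGGS} B. Colbois, A. Girouard, C. Gordon and D. Sher,
\emph{Some recent developments on the Steklov eigenvalue problem},
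Rev. Mat. Complut. \textbf{37} (2024), 1--161.

\bibitem{FK} H. M. Farkas and I. Kra, \emph{Riemann surfaces}, 2nd ed.,
Graduate Texts in Mathematics 71, Springer, 1992.

\bibitem{FS} A. Fraser and R. Schoen, \emph{The first Steklov
eigenvalue, conformal geometry, and minimal surfaces}, Adv. Math.
\textbf{226} (2011), 4011--4030.

\bibitem{Ga} A. Gabard, \emph{Sur la repr\'esentation conforme des
surfaces de Riemann \`a bord et une caract\'erisation des courbes
s\'eparantes}, Comment. Math. Helv. \textbf{81} (2006), 945--964.

\bibitem{GP10} A. Girouard and I. Polterovich, \emph{On the
Hersch--Payne--Schiffer inequalities for Steklov eigenvalues}, Funct.
Anal. Appl. \textbf{44} (2010), 106--117.

\bibitem{GP12} A. Girouard and I. Polterovich, \emph{Upper bounds for
Steklov eigenvalues on surfaces}, Electron. Res. Announc. Math. Sci.
\textbf{19} (2012), 77--85; arXiv:1202.5108.

\bibitem{Gr} T. H. Gronwall, \emph{Some remarks on conformal
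representation}, Ann. of Math. (2) \textbf{16} (1914/15), 72--76.

\bibitem{HPS} J. Hersch, L. E. Payne and M. M. Schiffer, \emph{Some
inequalities for Stekloff eigenvalues}, Arch. Rational Mech. Anal.
\textbf{57} (1975), 99--114.

\bibitem{K} M. Karpukhin, \emph{Bounds between Laplace and Steklov
eigenvalues on nonnegatively curved manifolds}, Electron. Res. Announc.
Math. Sci. \textbf{24} (2017), 100--109; arXiv:1512.09038.

\bibitem{W} R. Weinstock, \emph{Inequalities for a classical eigenvalue
problem}, J. Rational Mech. Anal. \textbf{3} (1954), 745--753.

\bibitem{YYu} L. Yang and C. Yu, \emph{A higher dimensional
generalization of Hersch--Payne--Schiffer inequality for Steklov
eigenvalues}, J. Funct. Anal. \textbf{272} (2017), 4122--4130;
arXiv:1508.06026.

\bibitem{YYau} P. C. Yang and S.-T. Yau, \emph{Eigenvalues of the
Laplacian of compact Riemann surfaces and minimal submanifolds}, Ann.
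Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{7} (1980), 55--63.

\end{thebibliography}

\end{document}
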